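\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\Gr{\operatorname{Gr}}\def\Fl{\operatorname{Fl}}
\def\GL{\operatorname{GL}}\def\SL{\operatorname{SL}}
\def\wind{\operatorname{wind}}\def\Arg{\operatorname{Arg}}
\def\var{\operatorname{var}}\def\cvar{\operatorname{cvar}}
\def\cone{\operatorname{cone}}\def\rank{\operatorname{rank}}
\def\Span{\operatorname{Span}}\def\alt{\operatorname{alt}}
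\def\la{\lambda}\def\lat{\tilde\lambda}\def\pair{(\la,\lat)}
\def\M{\mathcal M}\def\K{\mathcal K}\def\X{\mathcal X}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{Periodic origami and the form factor amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin proved that BCFW cells tile the tree momentum amplituhedron, whose points are closed null polygons in $\R^{2,2}$. We extend this theorem to periodic null polygons, that is, to particles whose total momentum is off shell. The resulting form factor amplituhedron is a projection of the space of nested totally nonnegative subspaces of dimensions $k-2$ and $k$ in $\R^n$. For all nested totally positive external data, we show that it is cut out by sign conditions and tiled by $\binom{n-2}{k-2}^2$ cells, one for each term of the BCFW recursion for form factors. The proof treats closed and periodic polygons together.
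\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A scattering amplitude depends on null momenta $P_1,\dots,P_n$ that sum to zero, and hence on a closed null polygon. In $\mathcal N=4$ super Yang--Mills theory, the terms of the BCFW recursion~\cite{BCFW} were predicted to tile the \emph{amplituhedron}~\cite{AT}. This was proved in momentum-twistor space in~\cite{ELT,ELPTSW}. Galashin~\cite{G1} proved it for the \emph{momentum amplituhedron} of~\cite{DFLP} with immanant-nonnegative external data, by filling the polygon with an origami crease pattern. His theorem has since been extended to loop level~\cite{G2} and to ABJM theory~\cite{OPT}, and versions with finite symmetry are conjectured in~\cite{Te}. In all of these works the polygon is closed.

In this paper we let the total momentum $q=P_1+\dots+P_n$ satisfy $q^2>0$. This is the kinematics of a \emph{form factor}, where $q$ is carried by a local operator and the polygon becomes infinite and periodic~\cite{AM,BSTY}. Form factors of the stress-tensor multiplet obey a BCFW recursion~\cite{BSTY,BGMTY} whose terms are on-shell diagrams~\cite{FMNW}, and for $k=3$ they have an interpretation in terms of polytopes~\cite{Bo}. To our knowledge, no amplituhedron for them has been constructed for general $k$.

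Fix totally positive subspaces $D^-\subset D^+\subset\R^n$ of dimensions $k-2$ and $k$. We define the \emph{form factor amplituhedron} to be the set of pairs of $2$-planes
\[
\big(C^+\cap(D^-)^\perp,\ D^+\cap (C^-)^\perp\big),
\]
where $C^-\subset C^+$ ranges over all pairs of totally nonnegative subspaces of dimensions $k-2$ and $k$.

\begin{theoremintro}\label{A}
For all $2\le k\le n$, all such $D^-\subset D^+$, and every way of running the BCFW recursion for form factors, the BCFW cells tile the form factor amplituhedron. There are $\binom{n-2}{k-2}^2$ tiles.
\end{theoremintro}

We prove a single tiling theorem with a parameter $\nu=\dim C^+-\dim C^-\in\{0,2\}$; see Theorems~\ref{amb} and~\ref{proj}. For $\nu=0$ it is the momentum-space tiling theorem of~\cite{G1}, and for $\nu=2$ it gives Theorem~\ref{A}.

For closed polygons, positivity of the Mandelstam variables is obtained in~\cite{G1} by imposing inequalities on the immanants of the external data. A periodic polygon has infinitely many Mandelstam variables, yet the inclusion $D^-\subset D^+$ is all that is needed.

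\begin{theoremintro}\label{B}
Every Mandelstam variable $(P_{i+1}+\dots+P_j)^2$, $i<j$ in $\Z$, is nonnegative on the form factor amplituhedron. The form factor amplituhedron is the closure of the region defined by Mandelstam positivity and sign flip conditions.
\end{theoremintro}

From~\cite{G1} we take the idea of tiling an ambient amplituhedron first, and the algorithm that moves a vertex along a null ray until a Mandelstam variable vanishes. The dimer formulae of~\cite{G1} concern graphs in a disk, and we do not use them. Instead we sweep the polygon across the plane by BCFW shifts and count how often a point is covered, in every Lorentz frame. This count is related to the argument principle as used in~\cite{KLRR} and~\cite[Section~6]{G1}.

\section{Main results}

\subsection{Nonnegative flags and null polygons}
A \emph{type} is a triple $(k,n,\nu)$ that is either \emph{closed} ($\nu=0$ and $2\le k\le n-2$) or \emph{periodic} ($\nu=2$ and $2\le k\le n$). The columns of a matrix with $n$ columns are always extended by $v_{i+n}=(-1)^{k-1}v_i$. We write $\Gr_{\ge0}(k,n)$ and $\Gr_{>0}(k,n)$ for the sets of $k$-planes whose Pl\"ucker coordinates $\Delta_J$ are nonnegative and positive, respectively. Let
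\[
\Fl^\nu_{\ge0}(k,n):=\{X=(C^-,C^+)\in\Gr_{\ge0}(k-\nu,n)\times\Gr_{\ge0}(k,n)\mid C^-\subset C^+\},
\]
and define $\Fl^\nu_{>0}(k,n)$ likewise. For $\nu=0$ this is $\Gr_{\ge0}(k,n)$. For $\nu=2$ it is the nonnegative one-loop Grassmannian of~\cite{AT,BHL}.

The \emph{kinematic space} $\K$ consists of all pairs $\pair$ of real $2\times n$ matrices if $\nu=2$, and of the pairs of rank $2$ matrices with $\lat\la^T=0$ if $\nu=0$. Set $\<i\,j\>:=\det(\la_i|\la_j)$ and $[i\,j]:=\det(\lat_i|\lat_j)$. Let $\wind(\la):=\sum_{i=1}^n\Arg(\la_i,\la_{i+1})$, with angles in $(-\pi,\pi]$.

We identify $\R^{2,2}$ with the space of $2\times2$ matrices, with quadratic form $\det$. A pair $\pair$ defines a null polygon $(x_i)_{i\in\Z}$, up to translation, by
\[
x_i-x_{i-1}=P_i:=\lat_i\la_i^T.
\]
Thus $x_{i+n}=x_i+q$, where $q=\lat\la^T$. The \emph{Mandelstam variables} are
\[
S_{ij}=S_{ji}:=\det(x_j-x_i)=\sum_{i<a<b\le j}\<a\,b\>[a\,b]\qquad(i\le j).
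\]
A \emph{diagonal} is a pair $\{i,j\}$ with $|j-i|\ge2$ if $\nu=2$, or with $j-i\not\equiv0,\pm1\pmod n$ if $\nu=0$.

\begin{definition}
The \emph{ambient amplituhedron} $\M=\M^\nu_{k,n}$ is the set of $\pair\in\K$ such that $\<i\,i{+}1\>>0$ and $[i\,i{+}1]>0$ for all $i$, $S_{ij}>0$ for all diagonals, and
\begin{equation}\label{wind}
\wind(\la)=(k-1)\pi,\qquad \wind(\lat)=(k+1-\nu)\pi.
\end{equation}
\end{definition}
The set $\M$ is open in $\K$. Indeed, for $\nu=2$ we have $\det q=S_{0n}>0$ and $S_{i,j+mn}=m^2\det q+O(m)$, so locally only finitely many inequalities matter. We also regard points of $\M$ as pairs of $2$-planes. A pair $\pair$ is \emph{compatible} with $X=(C^-,C^+)$ if the row spans satisfy $\la\subset C^+$ and $\lat\perp C^-$.

\subsection{BCFW tilings}
The \emph{bridge} $g_i(t)$ is the $n\times n$ matrix whose right action adds $t$ times column $i$ to column $i+1$. The \emph{amalgamation}~\cite{ABCGPT} of $C_L\subset\R^{n_L}$ and $C_R\subset\R^{n_R}$ is
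\[
C_L\otimes C_R:=\{(a,b)\in\R^{n_L+n_R-2}\mid (a,z)\in C_L\text{ and }(z,b)\in C_R\text{ for some }z\in\R\}.
\]
For flags, set $X_L\otimes X_R:=(C_L^-\otimes C_R^-,\,C_L^+\otimes C_R^+)$. In the recursion we admit two more closed types, the \emph{white triangle} $(1,3,0)$ and the \emph{black triangle} $(2,3,0)$. A \emph{splitting} of $(k,n,\nu)$ is a pair of types with
\[
k_L+k_R=k+1,\qquad n_L+n_R=n+2,\qquad \nu_L+\nu_R=\nu,
\]
such that the left one is not the black triangle and the right one is not the white triangle.

\begin{definition}
For the two triangles and for $(2,2,2)$, the \emph{BCFW collection} consists of the single cell $\Fl^\nu_{>0}(k,n)$. For any other type, choose BCFW collections for both sides of each splitting. For all cells $\Pi_L,\Pi_R$ in them, form the cell
\[
\Pi:=\{(X_L\otimes X_R)\,g_n(r)\mid X_L\in\Pi_L,\ X_R\in\Pi_R,\ r>0\}.
\]
A BCFW collection is the family of all these cells, or its image under cyclic shifts and reversal of the columns.
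\end{definition}
Reversal exchanges the two colorings of the bridge. For $\nu=0$ these are the BCFW positroid cells of~\cite[Definition~7.1]{G1}. For $\nu=2$ this is the recursion of~\cite{BSTY,BGMTY,FMNW}, with $(2,2,2)$ playing the role of the minimal form factor. Let $\M_\Pi\subset\M$ be the set of pairs compatible with some $X\in\Pi$.

\begin{theorem}\label{amb}
For every type and every BCFW collection, the following hold.
\begin{enumerate}
\item[(a)] \emph{Injectivity:} Each $\M_\Pi$ is open. Each of its points is compatible with a unique $X\in\Pi$, which depends continuously on the point.
\item[(b)] \emph{Disjointness:} The sets $\M_\Pi$ are pairwise disjoint.
\item[(c)] \emph{Surjectivity:} Their union is dense in $\M$.
\end{enumerate}
\end{theorem}
The case $\nu=0$ is \cite[Theorem~7.8]{G1}.

\subsection{The form factor amplituhedron}
\emph{External data} is a pair $Y=(D^-,D^+)\in\Gr_{>0}(k-2,n)\times\Gr_{>0}(k+2-\nu,n)$. In the notation of~\cite{DFLP,G1}, $Y=(\Lambda^\perp,\tilde\Lambda)$. Set
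\begin{equation}\label{Phi}
\Phi_Y(X):=\big(C^+\cap(D^-)^\perp,\ D^+\cap(C^-)^\perp\big).
\end{equation}
This is a pair of $2$-planes by Lemma~\ref{brackets}. The \emph{linear projection} and \emph{sign flip} amplituhedra are
\[
\M^{\rm proj}(Y):=\Phi_Y(\Fl^\nu_{\ge0}(k,n)),\qquad \M^{\rm flip}(Y):=\{\pair\in\M\mid\la\perp D^-,\ \lat\subset D^+\}.
\]
A flag $X$ is \emph{separated} if for each diagonal $i<j$, the bilinear form
\[
B_{ij}(c,\tilde c):=\sum_{i<p\le j}c_p\tilde c_p\qquad\text{on }C^+\times(C^-)^\perp
\]
has rank at least $2$. We call $Y$ \emph{Mandelstam-positive} if $\Phi_Y(X)\in\M$ for all separated $X\in\Fl^\nu_{\ge0}(k,n)$. For $\nu=0$, formula~\eqref{rank} below shows that separated means fully $2$-separated in the sense of~\cite{G1}. Hence immanant-nonnegative data is Mandelstam-positive by~\cite[Corollary~6.35]{G1}.

\begin{theorem}\label{nested}
If $\nu=2$ and $D^-\subset D^+$, then $Y$ is Mandelstam-positive.
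\end{theorem}

\begin{theorem}\label{proj}
Let $Y$ be Mandelstam-positive. Then $\M^{\rm proj}(Y)=\overline{\M^{\rm flip}(Y)}$. Moreover, $\Phi_Y$ maps the cells of any BCFW collection homeomorphically onto pairwise disjoint open subsets of $\M^{\rm flip}(Y)$ whose union is dense.
\end{theorem}
For $\nu=2$, the tiles are open in $\Gr(2,(D^-)^\perp)\times\Gr(2,D^+)$, which has dimension $2n-4$. Theorems~\ref{A} and~\ref{B} follow from Theorems~\ref{nested} and~\ref{proj} and the count in Proposition~\ref{count}.

\begin{example}
Let $(k,n,\nu)=(3,4,2)$. Write $a_i:=\Delta_{\{i\}}(D^-)$ and $b_i:=\Delta_{\{1,2,3,4\}\setminus\{i\}}(D^+)$, and define $\alpha_i,\beta_i$ in the same way from $C^-,C^+$. By~\eqref{br} below,
\begin{align*}
S_{03}={}&(a_3\beta_4+a_4\beta_3)(\alpha_3b_4+\alpha_4b_3)+(a_1\beta_4+a_4\beta_1)(\alpha_1b_4+\alpha_4b_1)\\
&+(a_4\beta_2-a_2\beta_4)(\alpha_4b_2-\alpha_2b_4).
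\end{align*}
The two inclusions read $a_1b_1+a_3b_3=a_2b_2+a_4b_4$ and $\alpha_1\beta_1+\alpha_3\beta_3=\alpha_2\beta_2+\alpha_4\beta_4$, and they cancel both negative terms. The hypothesis $D^-\subset D^+$ cannot be omitted: for totally positive $X$, we get $S_{03}<0$ when $a_2b_2>a_1b_1+a_3b_3$ and $a_4,b_4$ are small.
\end{example}

\subsection{Outline}
Section~\ref{s:prelim} collects background. In Section~\ref{s:flags} we approximate nonnegative flags by products of bridges. We prove Theorem~\ref{nested} in Section~\ref{s:mand}, Theorem~\ref{amb} in Section~\ref{s:bcfw}, and Theorem~\ref{proj} in Section~\ref{s:proj}.

\section{Preliminaries}\label{s:prelim}

\subsection{Sign variation}
Let $\var(v)$ be the number of sign changes of $v\in\R^n$, ignoring zeros. Let $\overline\var(v)$ be its maximum over all ways of assigning signs to the zeros. We use the theorem of Gantmacher and Krein; see~\cite{Ka}. For nonzero $v\in C$ and $w\in C^\perp$, it states that $\var(v)\le a-1$ and $\overline\var(w)\ge a$ if $C\in\Gr_{\ge0}(a,n)$, and that $\overline\var(v)\le a-1$ and $\var(w)\ge a$ if $C\in\Gr_{>0}(a,n)$. Hence for totally nonnegative $A$ and $B$,
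\begin{equation}\label{transv}
A\cap B^\perp=0\quad\text{if $\dim A\le\dim B$ and one of $A,B$ is totally positive.}
\end{equation}

For $v$ without zero entries, let $\cvar(v):=\#\{1\le i\le n\mid v_iv_{i+1}<0\}$. This number has the parity of $k-1$. So for $C\in\Gr_{\ge0}(a,n)$ with $a\equiv k\pmod 2$,
\begin{equation}\label{cvar}
\cvar(v)\le a-1\quad(v\in C),\qquad \cvar(w)\ge a+1\quad(w\in C^\perp).
\end{equation}
If $\la$ has nonzero columns and all $\Arg(\la_i,\la_{i+1})$ lie in $[0,\pi)$, then $\wind(\la)=\pi\cvar(v)$ for generic $v$ in the row span of $\la$.

Let $G$ be the monoid generated by positive diagonal matrices and all $g_i(t)$, $g_i(t)^T$ with $t\ge0$. It preserves $\Gr_{\ge0}(a,n)$ and $\Gr_{>0}(a,n)$ for $a\equiv k\pmod2$. By the theorems of Loewner and Whitney (see~\cite{FZ}), $G$ contains all totally positive matrices, and these accumulate at the identity. They send $\Gr_{\ge0}$ into $\Gr_{>0}$, so $\Fl^\nu_{>0}(k,n)$ is dense in $\Fl^\nu_{\ge0}(k,n)$.

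The next lemma is a variant of \cite[Proposition~3.1]{G1}, which goes back to~\cite{DFLP}.

\begin{lemma}\label{brackets}
Let $X$ and $Y$ be pairs of totally nonnegative subspaces of dimensions $(k-\nu,k)$ and $(k-2,k+2-\nu)$, with at least one of the two pairs totally positive. Then~\eqref{Phi} is a pair of $2$-planes, and it has bases $\pair$ such that
\begin{equation}\label{br}
\<a\,b\>=\sum_J\Delta_J(D^-)\det(C^+_J|C^+_a|C^+_b),\qquad [a\,b]=\sum_J\Delta_J(C^-)\det(D^+_J|D^+_a|D^+_b).
\end{equation}
The consecutive brackets $\<i\,i{+}1\>$, $[i\,i{+}1]$ are nonnegative, and they are positive if both $X$ and $Y$ are totally positive. If they are positive, then~\eqref{wind} holds. If $g\in G$ and $\Phi_Y(Xg)=\pair$, then
\begin{equation}\label{equiv}
\Phi_{Yg^T}(X)=(\la g^{-1},\lat g^T).
\end{equation}
\end{lemma}
\begin{proof}
The dimensions follow from~\eqref{transv}. Take $\la$ as the last two rows of $C^+$, and let $E$ have rows $D^-,e_a,e_b$. Then $C^+E^T$ is block triangular, and its determinant is a nonzero constant times $\<a\,b\>$. The Cauchy--Binet formula gives~\eqref{br} after a row of $\la$ is rescaled, and $\lat$ is treated in the same way. The identity $(C^+g)E^T=C^+(Eg^T)^T$ gives~\eqref{equiv}. For $b=a+1$, all terms of~\eqref{br} are nonnegative. Finally, \eqref{cvar} bounds each winding from above and below by the value in~\eqref{wind}.
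\end{proof}
We always use these bases, up to $\GL_2^+\times\GL_2^+$, when speaking of the sign of $S_{ij}$ at $\Phi_Y(X)$.

\begin{lemma}[{\cite[Proposition~3.2]{G1}}]\label{extend}
For each $\pair\in\M$ there is external data $Y$ with $\la\perp D^-$ and $\lat\subset D^+$.
\end{lemma}
The cited proof shows, for every $a$, that a $2\times n$ matrix with positive consecutive brackets and winding $(a-1)\pi$ lies in a totally positive $a$-plane. Apply this to $\lat$ with $a=k+2-\nu$, and to $\operatorname{diag}(1,-1)\alt(\la)$ with $a=n-k+2$. Here $\alt$ negates every second column, and $C\mapsto\alt(C)^\perp$ preserves total positivity.

\subsection{The kami plane}
Following~\cite{G1}, the \emph{kami} and \emph{origami} projections of $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ are the complex numbers $\hat x:=(a+d)+\mathbf i(b-c)$ and $\check x:=(a-d)-\mathbf i(b+c)$. We have
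\begin{equation}\label{kami}
4\det x=|\hat x|^2-|\check x|^2,\qquad \hat P_i=|\la_i||\lat_i|\,e^{\mathbf i(\arg\la_i-\arg\lat_i)}.
\end{equation}
When the consecutive brackets are positive, the \emph{kami curve} $(\hat x_i)$ therefore turns at $\hat x_i$ by the angle $\Arg(\la_i,\la_{i+1})-\Arg(\lat_i,\lat_{i+1})$. The following is a form of \cite[Lemma~6.32]{G1}.

\begin{lemma}\label{disjoint}
Let each of $\sigma,\sigma'$ be a point or a null segment. Suppose that $\det(x-x')\ge0$ for all endpoints $x$ of $\sigma$ and $x'$ of $\sigma'$, with at least one strict inequality. Then the relative interiors of $\sigma$ and $\sigma'$ have disjoint kami projections.
\end{lemma}
\begin{proof}
The function $\det(p-p')$ is affine in $p\in\sigma$ and in $p'\in\sigma'$, so it is positive on the relative interiors. By~\eqref{kami}, $\hat p\ne\hat p'$.
\end{proof}

\begin{corollary}\label{simple}
Suppose that $\pair\in\K$ has positive consecutive brackets and that $S_{ij}>0$ for all diagonals. Then its kami curve is simple. The difference $\wind(\lat)-\wind(\la)$ is $0$ if $\nu=2$. If $\nu=0$, it is $2\pi$ for a clockwise curve and $-2\pi$ for a counterclockwise one.
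\end{corollary}
\begin{proof}
Simplicity follows from Lemma~\ref{disjoint}, since all $\hat P_i\neq0$. A simple closed curve has total turning $\pm2\pi$. A simple periodic curve has total turning $0$ per period, by the Gauss--Bonnet formula on the cylinder $\mathbb C/\Z\hat q$.
\end{proof}

\section{Nonnegative flags and bridges}\label{s:flags}

We recall some facts from~\cite{La}. The \emph{bounded affine permutation} of $C\in\Gr_{\ge0}(a,n)$ is the bijection $f:\Z\to\Z$ given by
\[
f(i):=\min\{j\ge i\mid C_i\in\Span(C_{i+1},\dots,C_j)\}.
\]
It satisfies $\sum_{i=1}^n(f(i)-i)=an$. The index $i$ is a \emph{loop} if $C_i=0$, that is, $f(i)=i$. It is a \emph{coloop} if $e_i\in C$, that is, $f(i)=i+n$. If $i<f(i)<f(i+1)\le i+n$, then for some $t>0$ the plane $Cg_i(-t)$ is totally nonnegative and has fewer nonzero Pl\"ucker coordinates than $C$~\cite[Section~7]{La}.

We also use~\cite[Theorem~1.1]{BK}: a flag of totally nonnegative subspaces of \emph{consecutive} dimensions is a limit of flags spanned by the top rows of totally positive matrices. This fails in general for dimensions $k-2,k$, but the cyclic bridge $g_n$ makes up the difference. The use of bridges on the one-loop Grassmannian goes back to~\cite{BHL}.

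\begin{lemma}\label{generate}
Let $\X$ be the closure of the set of flags $X_0g$, where $g\in G$ and $X_0$ is a flag of coordinate subspaces of dimensions $(k-\nu,k)$. Then $\X=\Fl^\nu_{\ge0}(k,n)$.
\end{lemma}
\begin{proof}
For $\nu=0$ this is the theorem just quoted, so let $\nu=2$. The sets $\X$ are preserved by $G$, by cyclic shifts, and by the duality $(C^-,C^+)\mapsto(\alt(C^+)^\perp,\alt(C^-)^\perp)$. We show that $X=(C^-,C^+)$ lies in $\X$ by induction on $n$, and then on the number of nonzero Pl\"ucker coordinates of $X$.

Suppose that $C^-$ has a loop, say $n$. If $n$ is not a loop of $C^+$, then $\{c\in C^+\mid c_n=0\}$ is a totally nonnegative $(k-1)$-plane between $C^-$ and $C^+$, so $X\in\X$ by~\cite{BK}. If $n$ is a loop of $C^+$, delete this column and use induction. To reinsert it, we only need to realize bridges between columns $n-1$ and $n+1$ while column $n$ stays zero. Such a bridge is the limit of $g_{n-1}(1)g_n(t)$, or of $g_n(1)^Tg_{n-1}(t)^T$, followed by scaling column $n$ by $\epsilon\to0$. The case where $C^+$ has a coloop is dual.

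We may now assume that the permutations $f^\pm$ of $C^\pm$ satisfy $i<f^-(i)\le f^+(i)<i+n$. The middle inequality holds because every linear relation among the columns of $C^+$ also holds for $C^-$. Suppose that $f^\pm(i)<f^\pm(i+1)$ for some $i$ and both signs. Then we can remove a bridge at $i$ from both planes, using the smaller of the two parameters, and apply induction.

It remains to show that such an $i$ exists. If it does not, then $f^-(i+1)\le f^+(i)-1$ for all $i$. The two sides have the same sum over a period, so
\begin{equation}\label{tight}
f^-(i+1)=f^+(i)-1\quad\text{for all }i.
\end{equation}
Choose $i$ minimizing $f^+(i)-i$. Put $j:=f^+(i)$ and $I:=\{i+1,\dots,j-1\}$; by~\eqref{tight}, $I\neq\emptyset$. We have $f^+(p)>j$ for all $p>i$. In particular $f^+(i)<f^+(i+1)$, which forces $f^-(i)>f^-(i+1)=j-1$. Thus $f^-(i)=j$. The rank of the columns of $C^\pm$ in $I$ is $\#\{p\in I\mid f^\pm(p)\ge j\}$. This equals $|I|$ for $C^+$, and by~\eqref{tight} it equals $|I|-1$ for $C^-$.

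Write $C^+_i\equiv cC^+_j$ modulo the columns in $I$. The same relation holds for $C^-$. For either plane, let $A\subset I$ index a basis of the columns in $I$. Complete $\{i\}\cup A$ to a basis by a set $A'\subset\{j+1,\dots,i+n-1\}$. Then
\[
0<\Delta_{\{i\}\cup A\cup A'}=(-1)^{|A|}c\,\Delta_{A\cup\{j\}\cup A'},
\]
so $(-1)^{|A|}c>0$. This cannot hold for both $|A|=|I|$ and $|A|=|I|-1$.
\end{proof}

\section{Mandelstam variables}\label{s:mand}

\subsection{Sweeping by triangles}
Consider the operation $\pair\mapsto(\la g^{-1},\lat g^T)$ for a generator $g$ of $G$. It preserves $q$. A diagonal matrix does not change the polygon. A bridge at $i$ moves the vertex $x_i$ to a point $x_i'$, moves the vertices $x_{i+mn}$ by the same vector, and fixes all others. The polygon sweeps out the triangles $(x_{i-1},x_i,x_i')$ and $(x_i,x_{i+1},x_i')$ and their translates. By~\eqref{kami}, their \emph{clockwise} areas in the kami plane are as follows:
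\begin{equation}\label{areas}
\begin{array}{llll}
g=g_i(t):& x_i'=x_i+t\lat_{i+1}\la_i^T,&\frac t2|\la_i|^2[i\,i{+}1],&\frac t2|\lat_{i+1}|^2\<i\,i{+}1\>;\\[3pt]
g=g_i(t)^T:& x_i'=x_i-t\lat_i\la_{i+1}^T,&\frac t2|\lat_i|^2\<i\,i{+}1\>,&\frac t2|\la_{i+1}|^2[i\,i{+}1].
\end{array}
\end{equation}

\begin{proposition}\label{sweep}
Let $X\in\Fl^\nu_{\ge0}(k,n)$ and let $Y$ be external data.
\begin{enumerate}
\item If $g\in G$ and $\Phi_Y(Xg)\in\M$, then all $S_{ij}$ are nonnegative at $\Phi_{Yg^T}(X)$.
\item If $\nu=2$ and $D^-\subset D^+$, then all $S_{ij}$ are nonnegative at $\Phi_Y(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The conclusions are closed conditions and the hypothesis of~(1) is open. By Lemma~\ref{generate}, we may thus assume that
\[
X=X_0\,h\,g_1(t)\cdots g_n(t),
\]
where $t>0$, $h\in G$, $X_0$ is a coordinate flag, and $X_0h$ is totally positive. In case~(1), put $Z:=Y$. In case~(2), the same lemma lets us assume that $Y=Zg^T$ for a coordinate flag $Z$ and some $g\in G$.

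Write $hg_1(t)\cdots g_n(t)g=s_1\cdots s_m$ by expanding $h$ and $g$ into generators. For $0\le a\le m$, set $X_a:=X_0s_1\cdots s_a$ and $Y_a:=Z(s_{a+1}\cdots s_m)^T$. For each $a$, at least one of $X_a,Y_a$ is totally positive. Let $\mathbf p_a$ be the polygon of $\Phi_{Y_a}(X_a)$. By~\eqref{equiv}, $\mathbf p_{a-1}$ is obtained from $\mathbf p_a$ by the operation above. By Lemma~\ref{brackets} and~\eqref{areas}, each swept triangle is clockwise or degenerate.

We describe the first and last polygons. Let $X_0$ be given by index sets $J^-\subset J^+$. In $\mathbf p_0$ we have $P_i=0$ unless $i\in J^+\setminus J^-$. So for $\nu=0$, $\mathbf p_0$ is a point. For $\nu=2$, it is a zigzag with two sides $P_b,P_c$ per period. By~\eqref{br}, $\<b\,c\>$ and $[b\,c]$ are nonzero and have the same sign. Thus $\det q>0$, and the zigzag has a simple kami curve by Lemma~\ref{disjoint}. In case~(2), the same applies to $\mathbf p_m$. In case~(1), the kami curve of $\mathbf p_m$ is simple, and clockwise if closed, by Corollary~\ref{simple}.

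Let $w_a$ be the integer-valued function on the complement of the kami curve of $\mathbf p_a$ that increases by $1$ each time the curve is crossed from left to right. Normalize it to vanish near infinity if $\nu=0$, and far to the left of the oriented line $\R\hat q$ if $\nu=2$. Then $w_0$ and $w_m$ take values in $\{0,1\}$. As a $1$-chain, $\mathbf p_a-\mathbf p_{a-1}$ is the sum of the boundaries of the triangles swept at step $a$. Summing over the locally finite family of all swept triangles $T$, we obtain
\[
\sum_T\mathbf 1_{\hat T}=w_m-w_0\le1\quad\text{almost everywhere.}
\]
Hence the triangles $\hat T$ have disjoint interiors. Replacing each $\lat$ by $\gamma\lat$, with $\gamma\in\SL_2(\R)$, changes no bracket or winding. So for every $\gamma$, the triangles $\widehat{\gamma T}$ also have disjoint interiors.

Now consider the polygon of $\Phi_{Zg^T}(X)$. Each of its vertices $x_i$ is a vertex of a triangle $T_i$ swept by one of the factors $g_1(t),\dots,g_n(t)$, and distinct vertices give distinct members of the family. At these steps $X_a$ and $Y_a$ are both totally positive, so $\widehat{\gamma T_i}$ is nondegenerate for all $\gamma$. Suppose that $S_{ij}<0$. Choose interior points $p\in T_i$ and $p'\in T_j$ with $\det(p-p')<0$. There is $\gamma\in\SL_2(\R)$ such that $\gamma(p-p')$ is a multiple of $\operatorname{diag}(1,-1)$, whose kami projection is zero. Then $\widehat{\gamma T_i}$ and $\widehat{\gamma T_j}$ share an interior point, a contradiction.
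\end{proof}

\subsection{Separated flags}
\begin{lemma}\label{sep}
\begin{enumerate}
\item Whether $X$ is separated depends only on the matroids of $C^-$ and $C^+$. Totally positive flags are separated.
\item If $X$ is separated, then $C^+$ has no loops and $C^-$ has no coloops.
\item Let $X$ be separated and let $\{i,j\}$ be a diagonal. If $S_{ij}\ge0$ on an open subset of the vector space of pairs of matrices compatible with $X$, then $S_{ij}>0$ on that subset.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\nu=2$ and $j-i\ge n$. Then $B_{ij}(c,\tilde c)=c\,d\,\tilde c^T$ for a positive diagonal matrix $d$. Its left kernel $C^+\cap C^-d^{-1}$ has dimension at most $k-2$, so $\rank B_{ij}\ge2$ always holds.

In the remaining cases we may assume $j-i<n$. Let $I$ be the cyclic interval $(i,j]$, and let $r^\pm$ be the rank function of the columns of $C^\pm$. Let $W\subset\R^I$ be the space of vectors of $C^-$ supported on $I$. The projection of $(C^-)^\perp$ to $\R^I$ is $W^\perp$, and the projection of $C^+$ contains $W$. Therefore
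\begin{equation}\label{rank}
\rank B_{ij}=r^+(I)-\dim W=r^+(I)+r^-(I^c)-(k-\nu).
\end{equation}
For totally positive $X$, this equals $\min(|I|,\,k,\,n-|I|+\nu,\,n-k+\nu)\ge2$.

(2) If $p$ is such a loop or coloop, then $c_p\tilde c_p$ vanishes identically, so $\rank B_{p-1,p+1}\le1$.

(3) The function $S_{ij}$ is the determinant of the $2\times2$ matrix of values of $B_{ij}$ on the rows of $\la$ and $\lat$. It is a nonzero polynomial because $\rank B_{ij}\ge2$. It is linear in each of the four rows, hence harmonic. By the minimum principle, it cannot have a local minimum equal to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nested}]
Let $X$ be separated and let $\pair=\Phi_Y(X)$. By~\eqref{transv}, $D^-\cap(C^-)^\perp=0$, so $D^+=D^-\oplus\lat$. Let $(\la',\lat')$ be a nearby pair compatible with $X$. Choose a $(k-2)$-plane $D'\perp\la'$ close to $D^-$. Then $Y':=(D',D'\oplus\lat')$ is nested and totally positive, and $\Phi_{Y'}(X)=(\la',\lat')$. By Proposition~\ref{sweep}(2), all $S_{ij}$ are nonnegative at $(\la',\lat')$. By Lemma~\ref{sep}(3), $S_{ij}>0$ at $\pair$ for all diagonals. Since $S_{i-1,i+1}=\<i\,i{+}1\>[i\,i{+}1]$, Lemma~\ref{brackets} shows that the consecutive brackets are positive and that~\eqref{wind} holds.
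\end{proof}

\section{BCFW tilings of ambient amplituhedra}\label{s:bcfw}

Inductions in this section are on $n$, first over closed types and then over periodic types. All statements are invariant under cyclic shifts and reversal, so we assume that the last bridge is $g_n$.

For the white (resp., black) triangle, let $\K$ be the set of pairs with $q=0$ and $(\rank\la,\rank\lat)=(1,2)$ (resp., $(2,1)$). Let $\M\subset\K$ be the open subset where the row span of $\la$ is totally positive. Theorem~\ref{amb} is then trivial for both triangles and for $(2,2,2)$. For every type, $\K$ is smooth and irreducible, and for closed types it is open in $\{q=0\}$.

\subsection{The shift and its factors}
Let $\pair$ have a type other than these three. Its \emph{shift at time $t$} is $(\la g_n(t)^{-1},\lat g_n(t)^T)$. Explicitly,
\[
\la_1(t)=\la_1-t\la_0,\qquad\lat_0(t)=\lat_0+t\lat_1,\qquad x_0(t)=x_0+t\lat_1\la_0^T.
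\]
This is the folding ray of~\cite{G1}, drawn from every vertex $x_{mn}$. Up to periodicity, the only Mandelstam variables that change are
\[
S_{0u}(t)=S_{0u}-tN_u\quad(u\not\equiv0\bmod n),\qquad\text{where }N_u:=\sum_{p=1}^nd_p(u)\<0\,p\>[1\,p].
\]
Here $d_p(u):=\lfloor(u-p)/n\rfloor+1$, so that $x_u-x_0=\sum_pd_p(u)P_p$. For a diagonal $\{0,u\}$ with $u\not\equiv0$ and $N_u\ne0$, we call $r_u:=S_{0u}/N_u$ a \emph{root}. For $\nu=0$ we take $2\le u\le n-2$.

Suppose that $\pair\in\M$. Its shift stays in $\M$ until the first positive root. The brackets $\<0\,1\>$ and $[0\,1]$ are constant, the angle $\Arg(\la_1,\la_2)$ decreases, and the angle $\Arg(\lat_{-1},\lat_0)$ increases. So at the first positive root, all angles $\Arg(\la_i,\la_{i+1})$ lie in $[0,\pi)$ and still sum to $(k-1)\pi$.

Given a splitting, let $j:=n_L-1$. Put $s:=j$ if $\nu_L=0$, and $s:=j-n$ otherwise. Suppose that $\pair\in\K$ and $r>0$ satisfy $S_{0s}(r)=0\ne S_{0s}(0)$. The \emph{chord} $x_0(r)-x_s$ is null. It is nonzero, since otherwise $S_{0s}(t)$ would vanish for all $t$. Write it as $\lat_*\la_*^T$. Then
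\begin{equation}\label{chord}
S_{0s}(t)=(t-r)\<*\,0\>[*\,1].
\end{equation}
With all columns taken at time $r$, the \emph{factors} of $\pair$ are
\begin{equation}\label{factors}
\begin{aligned}
\la_L&=(\la_1,\dots,\la_j,\la_*),&\la_R&=(\la_*,\la_{j+1},\dots,\la_n),\\
\lat_L&=(\lat_1,\dots,\lat_j,\lat_*),&\lat_R&=(-\lat_*,\lat_{j+1},\dots,\lat_n).
\end{aligned}
\end{equation}
They are defined up to $(\la_*,\lat_*)\mapsto(c\la_*,c^{-1}\lat_*)$. A factor of closed type has total momentum $0$, and a factor of periodic type has total momentum $q$. The vertices of both factors are among the vertices of the shifted polygon.

\begin{lemma}\label{local}
In this situation, every pair in $\K$ near $\pair$ has a root $r_s$ near $r$ and factors near~\eqref{factors}. Conversely, perturb the factors slightly, keeping closed ones closed. Up to the action of $\GL_2\times\GL_2$ on the left factor, the results are the factors of a pair near $\pair$.
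\end{lemma}
\begin{proof}
The first claim holds because the root is simple and the chord is nonzero. For the second, act on the left factor by an element near the identity so that the columns labeled $*$ match as in~\eqref{factors}. Then concatenate the factors and undo the shift.
\end{proof}

We record some linear algebra. Let $C_L,C_R$ be totally nonnegative, and suppose that in one of them the glued column $*$ is neither a loop nor a coloop. Then $\dim(C_L\otimes C_R)=\dim C_L+\dim C_R-1$, and $z$ is determined by $(a,b)$. The Pl\"ucker coordinates of $C_L\otimes C_R$ are the products $\Delta_I(C_L)\Delta_{\{*\}\cup J}(C_R)$ and $\Delta_{I\cup\{*\}}(C_L)\Delta_J(C_R)$, together with zeros. Its orthogonal complement consists of the vectors $(\tilde a,\tilde b)$ such that $(\tilde a,\tilde z)\in C_L^\perp$ and $(-\tilde z,\tilde b)\in C_R^\perp$ for a unique $\tilde z$.

When this applies to both $C^+$ and $C^-$, we obtain the following criterion. A pair is compatible with $(X_L\otimes X_R)g_n(r)$ if and only if, for some unique $\la_*,\lat_*$, the pairs~\eqref{factors} are compatible with $X_L$ and $X_R$. One of them then has total momentum $0$, so $\lat_*\la_*^T=x_0(r)-x_s$.

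\begin{lemma}\label{cells}
Each BCFW cell $\Pi$ lies in $\Fl^\nu_{\ge0}(k,n)$, and the matroids of $C^\pm$ are constant on it. The set of pairs compatible with a point of $\Pi$ has nonempty interior in $\K$. Unless the type is a triangle, every $X\in\Pi$ is separated.
\end{lemma}
\begin{proof}
The base cases are clear. By induction and Lemma~\ref{sep}(2), on $\Pi_L$ and $\Pi_R$ the plane $C^+$ has no loops and $C^-$ has no coloops. One of the two types is closed, so the preceding paragraphs apply. The first claim follows, because amalgamation and bridges act on Pl\"ucker coordinates by subtraction-free formulas.

Choose generic pairs in the open sets provided for $\Pi_L$ and $\Pi_R$. Their columns labeled $*$ are nonzero. We have $[*\,1]\ne0$ on the left, which is not the black triangle, and $\<*\,n\>\ne0$ on the right, which is not the white triangle. Match the columns labeled $*$ using $\GL_2\times\GL_2$, concatenate, and undo a shift by $r=1$. By~\eqref{chord}, the resulting pair has $S_{0s}\ne0$, so both matrices have rank $2$ and the pair lies in $\K$. By Lemma~\ref{local}, all nearby pairs are compatible with points of $\Pi$.

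At a generic such pair, $S_{ab}\ne0$ for all diagonals. So some $X\in\Pi$ is separated, and by Lemma~\ref{sep}(1) all are.
\end{proof}

\subsection{From BCFW cells to polygons}
\begin{proposition}\label{key}
Let $\pair\in\M$ be compatible with $X=(X_L\otimes X_R)g_n(r)\in\Pi$. Then $r=r_s$, and no positive root is smaller. The factors~\eqref{factors} compatible with $X_L$ and $X_R$ lie in their ambient amplituhedra. At time $r$ we have $\wind(\la_L)=(k_L-1)\pi$ and
\begin{equation}\label{cones}
\la_*\in\cone(\la_j,\la_{j+1}),\qquad(-1)^{k_L-1}\la_*\in\cone(\la_0,\la_1),
\end{equation}
where $\cone$ denotes the set of nonnegative linear combinations.
\end{proposition}
\begin{proof}
The chord is null, so $r=r_s$. By Lemmas~\ref{extend} and~\ref{brackets}, $\pair=\Phi_Y(X)$ for some $Y$. By Proposition~\ref{sweep}(1), all Mandelstam variables are nonnegative at time $r$. They are affine in $t$, so there is no root in $(0,r)$.

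The same holds for all nearby pairs compatible with $X$, since $\M$ is open. The maps $C_L^+\otimes C_R^+\to C_L^+$ and $(C_L^-\otimes C_R^-)^\perp\to(C_L^-)^\perp$ are surjective, because $*$ is not a loop of $C_R^+$ or a coloop of $C_R^-$. Thus the Mandelstam variables of the left factor are nonnegative on a neighborhood of $(\la_L,\lat_L)$ among pairs compatible with $X_L$. By Lemmas~\ref{cells} and~\ref{sep}(3), they are positive on all diagonals. The same is true for the right factor.

Apply a generic linear functional to the columns at time $r$. This gives a vector $c$ with $\cvar(c)=k-1$, and vectors $c_L=(c_1,\dots,c_j,z)\in C_L^+$ and $c_R=(z,c_{j+1},\dots,c_n)\in C_R^+$. Let
\[
c':=(c_1,\dots,c_j,z,c_{j+1},\dots,c_n,(-1)^{k_R-1}z).
\]
Compute $\cvar$ of $c'$, $c_L$, $c_R$ with the cyclic signs given by $k$, $k_L$, $k_R$, respectively. By~\eqref{cvar},
\[
k-1=\cvar(c)\le\cvar(c')=\cvar(c_L)+\cvar(c_R)\le(k_L-1)+(k_R-1)=k-1.
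\]
So the two inserted entries never create a sign change, which gives~\eqref{cones}. It follows that all consecutive angles of $\la_L$ and $\la_R$ lie in $[0,\pi)$, and that their windings are $(k_L-1)\pi$ and $(k_R-1)\pi$.

Consider a factor that is not a triangle. Its products $\<i\,i{+}1\>[i\,i{+}1]$ are positive, so all its consecutive brackets are positive. Corollary~\ref{simple} gives the correct winding of $\lat$; in the closed case, \eqref{cvar} rules out the counterclockwise alternative. A white triangle on the left lies in its ambient amplituhedron because $[1\,2]\ne0$. A black triangle on the right does so because $\<n{-}1\,n\>\ne0$.
\end{proof}

\subsection{From polygons to BCFW cells}
Call $\pair\in\K$ \emph{generic} if $N_u\ne0$ for all diagonals $\{0,u\}$ and the roots are pairwise distinct.

\begin{lemma}\label{generic}
Generic pairs are dense in $\K$.
\end{lemma}
\begin{proof}
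By Baire's theorem, it suffices to show that none of these countably many conditions fails identically. We may treat all columns as independent variables. Indeed, for $\nu=0$ only $\la_0,\dots,\la_{n-2}$ and $\lat_1,\dots,\lat_{n-2}$ occur, and generic values of these extend to a point of $\K$. The polynomial $N_u$ is nonzero because $d_p(u)\ne0$ for some $2\le p\le n-1$.

We have $S_{0u}=\sum_{1\le a<b\le n}d_a(u)d_b(u)\<a\,b\>[a\,b]$. Its irreducible divisors are invariant under $\SL_2\times\SL_2$. So if it is reducible, it is a linear form in the $\<a\,b\>$ times a linear form in the $[a\,b]$. This requires the sum to have one term, that is, $u=\pm2$. The vectors $(d_p(u))_p$ for distinct $u\not\equiv0$ are not proportional. Hence the corresponding polynomials $S_{0u}$ are pairwise coprime.

If $S_{0u}N_v=S_{0v}N_u$ with $u\ne v$, then $S_{0u}$ divides $N_u$, and by degree they are proportional. But $S_{0u}$ is invariant under $(\la_1,\lat_1)\mapsto(c\la_1,c^{-1}\lat_1)$ and $N_u$ is not.
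\end{proof}

\begin{proposition}\label{hit}
Let $\pair\in\M$ be generic. Then there is a smallest positive root $r=r_s$. The index $s$ comes from a splitting for which the factors~\eqref{factors} lie in their ambient amplituhedra, for a suitable sign of $(\la_*,\lat_*)$.
\end{proposition}
\begin{proof}
\emph{A first root exists.} Let $\nu=2$. Since $N_{u+n}=N_u+N_n$ and $N_n\ne0$, some root is positive. Since $S_{0u}$ grows quadratically, $|r_u|\to\infty$ as $|u|\to\infty$. Let $\nu=0$. If no root were positive, the shifted kami curve would be simple and clockwise for all $t>0$. This is impossible, since by~\eqref{areas} its area decreases linearly in $t$.

From now on everything is evaluated at time $r$. All $S_{ab}$ are nonnegative, and the only diagonals where they vanish are the chords $\{mn,mn+s\}$.

\emph{The polygon with its chords is embedded.} Let $\Sigma$ be the graph formed by the sides and the chords. By Lemma~\ref{disjoint}, two vertices or open edges of $\Sigma$ have disjoint kami projections unless their endpoints together form a clique. Distinct chords have no common endpoint, so a clique with more than two vertices is a triangle made of one chord and two sides. Up to periodicity there are two possibilities:
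\begin{itemize}
\item[(i)] the triangle $x_0x_1x_2$, where $\Arg(\la_1,\la_2)$ has dropped to $0$ and $[1\,2]>0$;
\item[(ii)] the triangle $x_{-2}x_{-1}x_0$, where $\Arg(\lat_{-1},\lat_0)$ has risen to $\pi$ and $\<{-1}\,0\>>0$.
\end{itemize}
Both are nondegenerate in the kami plane by~\eqref{kami}. Hence the kami projection embeds $\Sigma$.

\emph{The chords lie to the right of the curve.} Recall that $x_0-x_s=\lat_*\la_*^T$. By~\eqref{chord} at $t=0$, we have $\<0\,*\>[1\,*]<0$. Choose the sign of $(\la_*,\lat_*)$ so that $\<0\,*\>>0$. We also have
\[
S_{-1,s}=-\<0\,*\>[0\,*]\ge0,\qquad S_{1,s}=\<*\,1\>[*\,1]\ge0.
\]
Put $\alpha:=\Arg(\la_0,\la_1)$ and $\beta:=\Arg(\lat_0,\lat_1)$. The inequalities give $\Arg(\la_0,\la_*)\in(0,\alpha]$ and $\Arg(\lat_0,-\lat_*)\in(\beta,\pi]$. By~\eqref{kami}, the turn from $\hat P_0$ to $\hat x_s-\hat x_0$ lies in $(-\pi,\alpha-\beta)$, while the curve turns by $\alpha-\beta$. So the chord leaves $\hat x_0$ to the right of the curve. Since $\Sigma$ is embedded, the whole chord lies to the right.

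If $\nu=2$ and $|s|>n$, then $\{0,s\}$ and $\{n,n+s\}$ are disjoint arcs on the same side of the curve with interlacing endpoints. This is impossible, so $|s|<n$. If $s>0$, set $j:=s$ and $\nu_L:=0$. If $s<0$, set $j:=s+n$ and $\nu_L:=2$. In both cases $\nu_R:=\nu-\nu_L$.

\emph{One of $\pm\la_*$ lies in $\cone(\la_s,\la_{s+1})$.} Now put $\alpha:=\Arg(\la_s,\la_{s+1})$ and $\beta:=\Arg(\lat_s,\lat_{s+1})$. Both lie in $(0,\pi)$, because $\{s-1,s+1\}$ is not a chord. If the claim fails, we can choose the sign so that $\Arg(\la_s,\la_*)\in(\alpha,\pi)$. The inequalities
\[
S_{s-1,0}=\<s\,*\>[s\,*]\ge0,\qquad S_{s+1,0}=-\<*\,s{+}1\>[*\,s{+}1]\ge0
\]
then give $\Arg(\lat_s,\lat_*)\in[0,\beta]$. The turn from $\hat P_s$ to $\hat x_0-\hat x_s$ lies in $(\alpha-\beta,\pi)$. So the chord leaves $\hat x_s$ to the left, a contradiction.

\emph{The factors lie in their ambient amplituhedra.} Fix the sign so that $\la_*\in\cone(\la_j,\la_{j+1})$, and let $\eta=\pm1$ satisfy $\eta\la_*\in\cone(\la_0,\la_1)$. Define $k_L$ so that the total angle along $\eta\la_*,\la_1,\dots,\la_j,\la_*$ is $(k_L-1)\pi$, and put $k_R:=k+1-k_L$. Then $\eta=(-1)^{k_L-1}$. The matrices $\la_L,\la_R$ have nonnegative consecutive brackets and windings $(k_L-1)\pi$, $(k_R-1)\pi$.

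The diagonals of a factor are diagonals of the whole polygon and are not chords. So in a factor that is not a triangle, their Mandelstam variables are positive, and hence so are all consecutive brackets. A closed factor bounds a region to the right of the curve, so it is clockwise. Corollary~\ref{simple} now gives~\eqref{wind}. Since each consecutive angle lies in $(0,\pi)$, \eqref{wind} forces $k_L$ or $k_R$ into the range required of a type.

A triangle on the left is case~(i). There $\la_1,\la_2,\la_*$ are positive multiples of each other, so $k_L=1$. A triangle on the right is case~(ii). There $\lat_n=-a\lat_{n-1}$ with $a>0$, so $\la_*$ is a multiple of $\la_{n-1}-a\la_n$. The multiple is positive because $\<*\,n{-}1\>\ge0$. Thus $\la_R\in\Gr_{>0}(2,3)$ and $k_R=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{amb}}
\emph{Injectivity.} Let $\pair\in\M_\Pi$. By Proposition~\ref{key}, the pair determines $r$, and by~\eqref{cones} it determines $(\la_*,\lat_*)$ up to a positive scalar. BCFW cells are invariant under positive rescaling of columns, by induction. Rescaling column $*$ of both $X_L$ and $X_R$ does not change $X_L\otimes X_R$. So we may assume $|\la_*|=1$. The factors are then determined and lie in $\M_{\Pi_L}$ and $\M_{\Pi_R}$, so $X_L$ and $X_R$ are determined by induction. Openness of $\M_\Pi$ and continuity of $X$ follow from Lemma~\ref{local} and induction.

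\emph{Disjointness.} If $\M_\Pi\cap\M_{\Pi'}$ is nonempty, then it is open, so it contains a generic pair by Lemma~\ref{generic}. By Proposition~\ref{key}, both cells have the same $s$, namely the index of the smallest positive root. So they have the same $n_L$, the same $\nu_L$, and the same normalized factors. The parity of $k_L$ is determined by~\eqref{cones}, and then $k_L$ is determined by $\wind(\la_L)$. By induction, $\Pi_L=\Pi_L'$ and $\Pi_R=\Pi_R'$.

\emph{Surjectivity.} Take a generic $\pair\in\M$ and its factors from Proposition~\ref{hit}. By induction, arbitrarily small perturbations of the factors lie in some $\M_{\Pi_L}$ and $\M_{\Pi_R}$. By Lemma~\ref{local}, they come from a pair close to $\pair$. This pair lies in the open set $\M$ and is compatible with a point of the cell built from $\Pi_L$ and $\Pi_R$. We conclude by Lemma~\ref{generic}. \qed

\section{Tilings of projected amplituhedra}\label{s:proj}

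The passage from ambient to projected tilings follows \cite[Proposition~8.16]{G1}.

\begin{proof}[Proof of Theorem~\ref{proj}]
Let $W:=\M^{\rm flip}(Y)$. By Lemma~\ref{brackets}, a point of $W$ is compatible with $X\in\Fl^\nu_{\ge0}(k,n)$ if and only if it equals $\Phi_Y(X)$. Points of BCFW cells are separated, so $\Phi_Y(\Pi)=\M_\Pi\cap W$. By Theorem~\ref{amb}(a,b), these sets are open in $W$ and disjoint, and $\Phi_Y|_\Pi$ has a continuous inverse.

By Theorem~\ref{amb}(c), each point of $\M$ is a limit of points of a single $\M_\Pi$. By compactness it is compatible with some $X\in\overline\Pi$. If the point lies in $W$, it therefore lies in $\overline{\Phi_Y(\Pi)}$. On the other hand, totally positive flags are dense and separated, and $\M^{\rm proj}(Y)$ is compact. Hence
\[
\M^{\rm proj}(Y)\subset\overline W\subset\bigcup_\Pi\overline{\Phi_Y(\Pi)}\subset\M^{\rm proj}(Y).\qedhere
\]
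\end{proof}

\begin{proposition}\label{count}
Every BCFW collection of type $(k,n,2)$ has $\binom{n-2}{k-2}^2$ cells.
\end{proposition}
\begin{proof}
Different terms of the recursion give different cells, since their tiles are nonempty and disjoint. Give a term the weight $x^{n-2}y^{k-1}$, which is multiplicative under splitting. Let $A$ be the generating function for closed types other than triangles, and let $F$ be the one for periodic types. Then
\[
A=(A+x)(A+xy),\qquad F=y+F(A+xy)+(A+x)F.
\]
The first equation gives $(1-x-xy-2A)^2=(1-x-xy)^2-4x^2y$. By the second equation and the generating function of the Legendre polynomials,
\[
F=\frac{y}{\sqrt{(1-x-xy)^2-4x^2y}}=y\sum_{m,j\ge0}\binom mj^2x^my^j.\qedhere
\]
\end{proof}

For closed polygons, \cite[Question~8.25(1)]{G1} asks whether each point of the ambient amplituhedron comes from immanant-nonnegative external data. The periodic analog has a positive answer.

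\begin{corollary}
We have $\M^2_{k,n}=\{\Phi_Y(X)\mid X,Y\in\Fl^2_{>0}(k,n)\}$.
\end{corollary}
\begin{proof}
The inclusion $\supset$ follows from Theorem~\ref{nested}. Let $\pair\in\M$, and let $g$ be a totally positive matrix near the identity. Then $(\la g^{-1},\lat g^T)\in\M$. As in the proof of Theorem~\ref{proj}, this pair is compatible with some $X'\in\Fl^2_{\ge0}(k,n)$. So $\pair$ is compatible with the totally positive flag $X:=X'g$. Since $\nu=2$, we also have $(\lat,\la)\in\M$, and in the same way $(\lat,\la)$ is compatible with a totally positive flag $Y$. Then $\pair=\Phi_Y(X)$.
\end{proof}

\begin{remark}
By~\eqref{kami}, the map $\hat x\mapsto\check x$ is an isometry on each swept triangle. For $\nu=2$, the recursion thus draws a periodic origami crease pattern to the right of the kami curve. It ends with a zigzag of type $(2,2,2)$, whose folding rays are parallel and form an accordion pleat.
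\end{remark}

\begin{remark}
Our results concern tilings. We have not shown that $\M^{\rm proj}(Y)$ has a canonical form equal to the form factor, and we do not treat a nonzero lightlike $q$.
\end{remark}

\end{document}
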